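\documentclass{article}
\usepackage[a4paper, margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\hn}{\sim_{\mathrm{HN}(V)}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}

\title{Skyscraper Walls and Chambers from the Area of a Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

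\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fersztand and Jendrysiak that, on each
grid cell of a $d$-parameter persistence module, the Harder-Narasimhan
filtrations behind the Skyscraper Invariant are described by a minimisation
diagram of multilinear polynomials of degree $d-1$.

To each flag of subspaces we attach the area under its polygon. The
Harder-Narasimhan flag is the shortest flag of least area, and all these areas
are multilinear polynomials with the same term of degree $d$. This yields a
single diagram for the whole filtration, for every $d$ and over every field.
The proof is self-contained and uses only linear algebra.
\end{abstract}

\paragraph{Introduction.}
The \emph{Skyscraper Invariant} \cite{FJNT,Fer} refines the rank invariant of a
multiparameter persistence module $V$. For each degree $\alpha\in\bbR^d$, it
records numerical data of the \emph{Harder-Narasimhan} (HN) filtration of the
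submodule $\up{V_\alpha}$ generated at $\alpha$. To compute it exactly, one has
to know how this filtration moves with $\alpha$. Fersztand and Jendrysiak
\cite{FJ} express this through an equivalence relation $\hn$, generated by the
pairs $\alpha\le\beta$ in a grid cell whose HN filtrations \emph{match}, that
is, agree after transport from $\beta$ to $\alpha$
(Definition~\ref{def:match}). Their main theorem says that, on each cell, the
resulting partition is given by a minimisation diagram.

\paragraph{Contributions.}
We reprove that theorem. The \emph{minimisation diagram} of a list of functions
$p_1,\dots,p_m\colon C\to\bbR$ is the partition of $C$ into the regions
\[
R_j\coloneqq\{\alpha\in C\mid j\text{ is the first index at which }
p_j(\alpha)=\textstyle\min_i p_i(\alpha)\}.
\]

\begin{theoremA}[cf.\ \cite{FJ}]\label{thm:main}
Let $V$ be a finitely presented $d$-parameter persistence module with bounded
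support, and let $C$ be a cell of the tiling of $\supp V$ induced by its Betti
numbers. There is a finite list of multilinear polynomials of degree $d-1$
whose minimisation diagram $R_1,\dots,R_m$ gives the partition of $C$ by $\hn$.
Precisely, for all $\alpha,\beta\in C$,
\[
\text{the HN filtrations at $\alpha$ and $\beta$ match}
\quad\Longleftrightarrow\quad
\text{$\alpha$ and $\beta$ lie in the same region $R_j$.}
\]
In particular, the classes of $\hn$ in $C$ are the connected components of the
sub-posets $R_j\subset\bbR^d$.
\end{theoremA}

The statement covers all points of $C$, including those on walls. Components
appear in its last sentence only because \cite{FJ} generates $\hn$ from
\emph{comparable} pairs. With that convention they are unavoidable, and without
it the classes are the regions themselves (Remark~\ref{rem:comparable}).

The proof in \cite[Section 6]{FJ} transports minimal free resolutions along Kan
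extensions, writes slopes in terms of Betti numbers, and differentiates
integrals to find the coefficients of the slope polynomials. The lower envelope
of these polynomials determines the first step of the filtration. A recursion
over quotient modules then produces a tree of nested diagrams.

We instead give one polynomial to each \emph{flag}, so that one minimisation
finds all steps at once. This takes two computations: the volume of a box
(Lemma~\ref{lem:induced}) and the area of a triangle
(Proposition~\ref{prop:area}). There are no resolutions, derivatives or nested
diagrams. Section~\ref{sec:concept} shows the idea in an example,
Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:proof} is
the proof.

\paragraph{Related Work.}
The closest work is \cite{FJ}. Besides the theorem, we owe to it the observation
that inverse slopes are multilinear on a cell and have a common leading term,
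which can be discarded. Semialgebraicity of HN filtered rank invariants was
studied earlier in \cite[Appendix A]{Fer}, using walls and chambers for quivers
\cite{HP}. HN filtrations originate in \cite{HN} and their polygons in
\cite{Sha}.

Selecting the HN filtration by an area is an idea from the theory of bundles.
Behrend's canonical parabolic is the largest parabolic of maximal degree
\cite[Theorem 7.3]{Beh}; see also \cite{BH}. For a flag of vector bundles, this
degree is twice the signed area between the polygon and its chord.
Proposition~\ref{prop:area} is the elementary counterpart of that
characterisation. Other extremal descriptions use an energy \cite{Bru} or
parametric submodular minimisation \cite{IOS}. What we add is that the area is
multilinear in $\alpha$, with a leading term independent of the flag. No result
from these papers is needed in our proof.

\section{A Conceptual Introduction to the Proof}\label{sec:concept}

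A subspace of $V_\alpha$ has a dimension and a \emph{volume}, the integral of
the Hilbert function of the submodule it generates. Plotting volume against
dimension turns a flag of subspaces into a polygonal line. The HN filtration
puts short-lived elements first, so its line should be the lowest. We detect
this by the area underneath.

\begin{example}\label{ex:two}
Let $V=\K[I]\oplus\K[J]$ be the sum of the interval modules on $I=[0,2)^2$ and
$J=[0,3)^2\setminus[1,3)^2$. At a point $\alpha=(x,y)$ of the cell $C=[0,1)^2$,
the two summands give lines $L_I,L_J\subset V_\alpha$ of volumes $4-2s+xy$ and
$5-3s+xy$, where $s=x+y$. The HN filtration starts with the line of smaller
volume, and it has a single step if the volumes agree.
\[
\begin{array}{l|l|c}
\text{flag}&\text{twice the area}&\text{HN flag when}\\ \hline
0\subset V_\alpha&18-10s+4xy&s=1\\
0\subset L_I\subset V_\alpha&17-9s+4xy&s<1\\
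0\subset L_J\subset V_\alpha&19-11s+4xy&s>1
\end{array}
\]
In each case the HN flag is the first row of least area. The term $4xy$ is
common to all rows, so we are really comparing polynomials of degree $1$.
\end{example}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Persistence Modules.}
Fix a field $\K$ and $d\ge1$. A \emph{module} is a finitely presented functor
with bounded support from the poset $\bbR^d$ to $\K$-vector spaces. Modules form
an abelian category. The \emph{volume}
$\vol W\coloneqq\int_{\bbR^d}\dim W_\gamma\,d\gamma$ is additive on short exact
sequences and positive for $W\ne0$. We write $\up S$ for the submodule generated
by $S$.

Take a minimal presentation of $V$. The $k$-th coordinates of the degrees of its
generators and relations cut $\bbR$ into finitely many intervals, each cut point
belonging to the interval on its right. The \emph{cells} are the products
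$D=D_1\times\dots\times D_d$ of such intervals. Two points of a cell lie above
the same generators and relations, so
\begin{equation}\label{eq:cell}
V_{\gamma\to\delta}\text{ is an isomorphism whenever $\gamma\le\delta$ lie in
the same cell.}
\end{equation}
Hence $\supp V$ is a finite union of bounded cells. This is the tiling in
Theorem~\ref{thm:main}.

\paragraph{HN filtrations.}
The \emph{slope} at $\alpha$ of a module $W\neq0$ is
$\mu(W)\coloneqq\dim W_\alpha/\vol W$, and $W$ is \emph{semistable} if none of
its nonzero submodules has larger slope. An \emph{HN filtration} of $M$ is a
chain $0=M^0\subsetneq\dots\subsetneq M^\ell=M$ whose factors $M^i/M^{i-1}$ are
semistable with strictly decreasing slopes.

There is at most one such chain, by the following classical argument. For
$0\ne W\subset M$, the slope $\mu(W)$ is the volume-weighted average of the
slopes of the nonzero pieces $(W\cap M^i)/(W\cap M^{i-1})\subset M^i/M^{i-1}$.
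Thus $\mu(W)\le\mu(M^1)$, with equality only if $W\subset M^1$. So $M^1$ is the
largest submodule of highest slope, and the same reasoning applies to $M/M^1$.

The \emph{HN filtration at $\alpha$} is that of $\up{V_\alpha}$ for the slope at
$\alpha$. We denote it by $\up{V_\alpha}^\bullet$. Its existence will also
follow from Proposition~\ref{prop:area}.

\paragraph{HN equivalence.}
Let $\vee$ be the coordinatewise maximum. The \emph{transfer} of $W$ from
$\beta$ to $\alpha$ is
\[
(t_{\beta\to\alpha}W)_\gamma\coloneqq
\begin{cases}W_{\gamma\vee\beta}&\text{if }\gamma\ge\alpha,\\
0&\text{otherwise,}\end{cases}
\]
with structure maps taken from $W$. This is the functor
$(\iota_\alpha)_!\iota_\alpha^*(\iota_\beta)_*\iota_\beta^*$ of
\cite[Section 6.1]{FJ}, written pointwise.

\begin{definition}[{cf.\ \cite[Section 6.4]{FJ}}]\label{def:match}
Let $\alpha,\beta$ lie in one cell. The HN filtrations at $\alpha$ and $\beta$
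\emph{match} if they have equal length and
$\up{V_\alpha}^i\simeq t_{\beta\to\alpha}\up{V_\beta}^i$ for every $i$. The
equivalence relation $\hn$ is generated by the matching pairs with
$\alpha\le\beta$.
\end{definition}

\section{The HN Filtrations on a Cell}\label{sec:proof}

Fix a cell $C=\prod_k C_k$ in $\supp V$, with $C_k=[a_k,b_k)$ and lower corner
$a$. Put $E\coloneqq V_a$ and $n\coloneqq\dim E$.

\subsection{Induced Submodules}

For a subspace $U\subset E$ and $\gamma\ge a$, let
$U_\gamma\coloneqq V_{a\to\gamma}(U)$. If $\alpha\in C$, then
$U\mapsto U_\alpha$ identifies the subspaces of $E$ with those of $V_\alpha$, by
\eqref{eq:cell}. The submodule $\up{U_\alpha}$ equals $U_\gamma$ at each
$\gamma\ge\alpha$ and vanishes elsewhere. We set
$v_U(\alpha)\coloneqq\vol\up{U_\alpha}$.

\begin{lemma}\label{lem:induced}
For subspaces $U\subset E$, the following hold.
\begin{enumerate}[(i)]
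\item $\up{U_\alpha}\simeq t_{\beta\to\alpha}\up{U_\beta}$ for all
$\alpha,\beta\in C$.
\item The function $v_U$ on $C$ is a multilinear polynomial in which
$\alpha_1\cdots\alpha_d$ has coefficient $(-1)^d\dim U$. Only finitely many
polynomials $v_U$ occur.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cell}, the map $U_\gamma\to U_\delta$ is an isomorphism whenever
$a\le\gamma\le\delta$ and $\gamma,\delta$ share a cell.

(i) Let $\gamma\ge\alpha$. If $\gamma$ and $\gamma\vee\beta$ differ in the
$k$-th coordinate, then $\alpha_k\le\gamma_k<\beta_k$, so both coordinates lie
in $C_k$. Hence $\gamma$ and $\gamma\vee\beta$ share a cell. The maps
$U_\gamma\to U_{\gamma\vee\beta}$ are therefore isomorphisms, and they are
natural in $\gamma$ because $V$ is a functor.

(ii) The part of $\supp V$ above $a$ is a finite union of bounded cells $D$. On
each of them, $\dim U_\gamma$ has a constant value $r_D(U)\in\{0,\dots,n\}$.
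Thus
\[
v_U(\alpha)=\sum_D r_D(U)\prod_{k=1}^d
\length\bigl(D_k\cap[\alpha_k,\infty)\bigr).
\]
If $D_k=C_k$, the $k$-th factor is $b_k-\alpha_k$. Otherwise $D_k$ lies to the
right of $C_k$ and the factor is constant. So $v_U$ is multilinear, and only the
term $D=C$, for which $r_C(U)=\dim U$, contributes to $\alpha_1\cdots\alpha_d$.
Finally, there are finitely many possible tuples $(r_D(U))_D$.
\end{proof}

\subsection{Area Polynomials}

\begin{definition}
A \emph{flag} $F$ of \emph{length} $\ell$ is a chain of subspaces
$0=F^0\subsetneq\dots\subsetneq F^\ell=E$. Writing $n_i\coloneqq\dim F^i$, its
\emph{area polynomial} is
\begin{equation}\label{eq:area}
p_F(\alpha)\coloneqq
\sum_{i=1}^\ell(n_i-n_{i-1})\bigl(v_{F^i}(\alpha)+v_{F^{i-1}}(\alpha)\bigr)
\;-\;(-1)^dn^2\,\alpha_1\cdots\alpha_d .
\end{equation}
We call $F$ \emph{optimal} at $\alpha\in C$ if it minimises $p_F(\alpha)$ among
all flags and has the least length among the minimisers.
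\end{definition}

The sum in \eqref{eq:area} is twice the area under the polygon with vertices
$(n_i,v_{F^i}(\alpha))$. By Lemma~\ref{lem:induced}(ii), its coefficient of
$\alpha_1\cdots\alpha_d$ is $(-1)^d\sum_i(n_i^2-n_{i-1}^2)=(-1)^dn^2$, which the
last term cancels. Hence, by the same lemma,
\begin{equation}\label{eq:finite}
\text{the $p_F$ form a finite set of multilinear polynomials of degree at most
$d-1$.}
\end{equation}

\begin{proposition}\label{prop:area}
At each $\alpha\in C$ there is exactly one optimal flag $F$, and the submodules
$\up{F^i_\alpha}$ form the HN filtration at $\alpha$.
\end{proposition}

\begin{proof}
An optimal flag $F$ exists by \eqref{eq:finite}. It suffices to show that
$\up{F^\bullet_\alpha}$ is an HN filtration, since there is at most one and it
determines $F$.

We evaluate all volumes at $\alpha$. For subspaces $X\subsetneq Y$ of $E$, put
\[
\sigma(X,Y)\coloneqq\frac{v_Y-v_X}{\dim Y-\dim X}
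=\mu\bigl(\up{Y_\alpha}/\up{X_\alpha}\bigr)^{-1}>0.
\]
Suppose that we insert $U$ strictly between two consecutive terms
$X\subsetneq Y$ of a flag, and let $r=\dim U/X$ and $s=\dim Y/U$. Then
\eqref{eq:area} changes by
\begin{equation}\label{eq:triangle}
(r+s)v_U-s\,v_X-r\,v_Y
\;=\;rs\,\bigl(\sigma(X,U)-\sigma(U,Y)\bigr)
\;=\;r(r+s)\bigl(\sigma(X,U)-\sigma(X,Y)\bigr).
\end{equation}

\emph{The slopes decrease.} Deleting $F^i$, for $0<i<\ell$, gives a shorter
flag, which cannot be a minimiser. Putting $F^i$ back therefore makes a negative
change. By the middle expression in \eqref{eq:triangle},
$\sigma(F^{i-1},F^i)<\sigma(F^i,F^{i+1})$.

\emph{The factors are semistable.} Let $X=F^{i-1}$ and $Y=F^i$, and let $W$ be a
nonzero proper submodule of $Q=\up{Y_\alpha}/\up{X_\alpha}$. If $W_\alpha=0$,
then $\mu(W)=0$. Otherwise $W_\alpha=U_\alpha/X_\alpha$ with
$X\subsetneq U\subsetneq Y$, where $U\ne Y$ because $Q$ is generated at
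$\alpha$. Inserting $U$ into $F$ cannot make a negative change, so
$\sigma(X,U)\ge\sigma(X,Y)$ by the last expression in \eqref{eq:triangle}. As
$W$ contains $\up{U_\alpha}/\up{X_\alpha}$ and has the same dimension at
$\alpha$,
\[
\mu(W)\le\sigma(X,U)^{-1}\le\sigma(X,Y)^{-1}=\mu(Q).\qedhere
\]
\end{proof}

\subsection{Wall-and-Chamber Structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H(\alpha)$ be the optimal flag at $\alpha$. By its uniqueness,
\begin{equation}\label{eq:longer}
\text{every flag $G\ne H(\alpha)$ with $p_G(\alpha)=p_{H(\alpha)}(\alpha)$ is
strictly longer than $H(\alpha)$.}
\end{equation}
Distinct flags $H(\alpha)$ and $H(\beta)$ have distinct polynomials, since
otherwise each would be longer than the other. By \eqref{eq:finite}, $H$
therefore takes finitely many values on $C$. List them as $F_1,\dots,F_m$ by
non-decreasing length, and put $p_j\coloneqq p_{F_j}$. If $H(\alpha)=F_j$, then
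$p_j$ attains the minimum at $\alpha$, and by \eqref{eq:longer} no earlier
polynomial does. So the regions of the minimisation diagram are
\[
R_j=\{\alpha\in C\mid H(\alpha)=F_j\}.
\]
The $p_j$ have degree at most $d-1$. Adding one generic multiple of
$\alpha_1\cdots\alpha_{d-1}$ to all of them makes every degree exactly $d-1$ and
leaves the diagram unchanged.

Now let $F=H(\alpha)$ and $G=H(\beta)$. By Proposition~\ref{prop:area} and
Lemma~\ref{lem:induced}(i), the HN filtrations at $\alpha$ and $\beta$ match if
and only if $F$ and $G$ have equal length and
$\up{F^i_\alpha}\simeq\up{G^i_\alpha}$ for all $i$. This holds if $F=G$.
Conversely, it implies $\dim F^i=\dim G^i$ and
$v_{F^i}(\alpha)=v_{G^i}(\alpha)$ for all $i$. Then $p_F(\alpha)=p_G(\alpha)$,
and $F=G$ by \eqref{eq:longer}.

The pairs generating $\hn$ on $C$ are thus exactly the pairs $\alpha\le\beta$ in
a common region, which is the last assertion of the theorem.
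\end{proof}

\begin{remark}\label{rem:comparable}
If the condition $\alpha\le\beta$ is dropped from Definition~\ref{def:match},
then Theorem~\ref{thm:main} says that the classes are exactly the regions. If it
is kept, no finite diagram can have this property in general. In
Example~\ref{ex:two}, the HN filtration has length one precisely on the segment
$x+y=1$. No two distinct points of this segment are comparable, so each is a
class of its own. The words ``given by'' in the theorem of \cite{FJ} must
therefore allow a region to split into its components as a poset.
\end{remark}

\section{Applications and Open Problems}

\paragraph{Chambers.}
The splitting in Remark~\ref{rem:comparable} never cuts through a chamber. For
two parameters, we recover the convex polygons on which the algorithms of
\cite{FJ} operate.

\begin{corollary}
Every connected open subset of a region $R_j$ lies in a single class of $\hn$.
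If $d=2$, each $R_j$ is a convex polygon, possibly degenerate or missing part of
its boundary, and its interior lies in a single class.
\end{corollary}

\begin{proof}
An open box inside $R_j$ contains $\alpha\vee\beta$ whenever it contains
$\alpha$ and $\beta$, so it lies in one class. Hence the class is locally
constant on the interior of $R_j$. For $d=2$ the $p_j$ are affine, so $R_j$ is
cut out of $C$ by finitely many strict or weak affine inequalities. Its interior
is then convex.
\end{proof}

\paragraph{The size of the diagram.}
Our finiteness argument counts all possible Hilbert functions, which gives only
a crude bound on $m$. For fixed $d$, is the number of regions polynomial in the
size of a presentation of $V$?

\end{document}
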